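\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{definition}[theo]{Definition}

\begin{document}
\title{Integrable equations for the half-space KPZ equation at finite time}
\author{Claude}
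\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the law of the KPZ equation on the half-line, started from a narrow wedge and observed at the wall, is governed at every finite time by integrable equations of BKP type. On the whole line the corresponding law is described by an integro-differential Painlev\'e-II transcendent and by the KP equation. On the half-line a Fredholm Pfaffian formula was known, but no nonlinear description. We prove that the generating function obeys a closed Hirota equation in height, time and boundary parameter, for all real values of the latter. In the unbound phase we also express it through the unique solution of an integro-differential boundary value problem. The proofs carry the Fourier analytic and operator-valued approach of Bothner, Cafasso and Tarricone over from determinants to Pfaffians. They also show that the half-space log-gamma polymer solves Miwa's discrete BKP equation.
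\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper concerns the one-point law of the Kardar-Parisi-Zhang (KPZ) equation on the half-line at a finite time. By \cite{IMS}, the relevant Laplace transform is a Fredholm Pfaffian whose kernel is built from Gamma functions. On the whole line the corresponding Fredholm determinant solves nonlinear integrable equations, and we will show that the Pfaffian does too. The equations are of a different type: they belong to the BKP hierarchy, and the boundary parameter takes over the role of the space variable.

\subsection{The KPZ equation on the line and on the half-line}
The Cole-Hopf solution of the KPZ equation is $\ln\cZ$, where
\begin{equation}\label{she}
\partial_t\cZ=\tfrac12\partial_x^2\cZ+\cZ\dot{\mathcal W},\qquad \cZ(\cdot,0)=\delta_0,
\end{equation}
and $\dot{\mathcal W}$ is space-time white noise. On the whole line, the generating function $\E\exp(-\e^{-s+t/24}\cZ(x,t))$ is the Fredholm determinant of the finite temperature Airy kernel. Its second logarithmic $s$-derivative has two nonlinear descriptions. Amir, Corwin and Quastel \cite{ACQ} wrote it in terms of an integro-differential Painlev\'e-II transcendent, whose square is averaged against the probability measure
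\begin{equation}\label{sigma}
\d\sigma(r):=\frac{\e^r}{(1+\e^r)^2}\,\d r .
\end{equation}
Quastel and Remenik \cite{QR} showed that it solves the KP equation in $(s,x,t)$.

Now let $\cZ_\omega$ be the mild solution of \eqref{she} on $x\geq0$ with boundary condition $(\partial_x-\omega)\cZ_\omega|_{x=0}=0$, $\omega\in\R$, see \cite{P1}. This is the partition function of a continuum polymer next to a wall. The polymer is bound to the wall for $\omega<-\frac12$ and unbound for $\omega>-\frac12$. Our object of study is
\begin{equation}\label{F}
F_\omega(s,t):=\E\exp\big(-\e^{-s+t/24}\cZ_\omega(0,t)\big),\qquad (s,t)\in\R\times(0,\infty),
\end{equation}
which determines the law of $\cZ_\omega(0,t)$. Throughout we abbreviate
\begin{equation}\label{abbr}
u:=\omega+\tfrac12,\quad g(z):=\Gamma(2z)\frac{\Gamma(u-z)}{\Gamma(u+z)},\quad \ep(z,w):=\frac{z-w}{z+w},\quad S(z,w):=\frac{\sin\pi(z-w)}{\sin\pi(z+w)} .
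\end{equation}
For $0<d<\frac12$ we equip the line $\ell:=d+\im\R$ with the positive measure $\d\nu(z):=\d z/(2\pi\im)$. To a function $\gamma$ on $\ell$ we attach the kernels
\begin{equation}\label{K}
K(x,x'):=\int_\ell\int_\ell\gamma(z)\gamma(w)S(z,w)\e^{-zx-wx'}\d\nu(z)\d\nu(w),\qquad
L:=\begin{bmatrix}K&-\partial_{x'}K\\-\partial_xK&\partial_x\partial_{x'}K\end{bmatrix},
\end{equation}
and the Fredholm Pfaffian
\begin{equation}\label{Pf}
\Pf(J-L)_{L^2(s,\infty)}:=\sum_{n=0}^\infty\frac{(-1)^n}{n!}\int_{(s,\infty)^n}\Pf\big[L(x_i,x_j)\big]_{i,j=1}^n\,\d x_1\cdots\d x_n .
\end{equation}
Imamura, Mucciconi and Sasamoto \cite[Theorem 1.3]{IMS} proved that, for $\omega>-\frac12$ and $0<d<\min\{\frac12,u\}$,
\begin{equation}\label{IMS}
F_\omega(s,t)=\Pf(J-L)_{L^2(s,\infty)}\qquad\text{with}\quad\gamma(z)=g(z)\e^{tz^3/6}.
\end{equation}
As $t\to\infty$ one obtains the Baik-Rains distributions, which are given by Painlev\'e-II functions \cite{BR}. At finite time, however, we know of no counterpart of the results of \cite{ACQ} or \cite{QR} for any value of $\omega$. Theorems \ref{T1} and \ref{T2} supply both counterparts.

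\subsection{A bilinear equation in the boundary parameter}
We use Hirota's notation
\[
P(D_s,D_t)\,G\cdot F:=P(\partial_{s'},\partial_{t'})\,G(s+s',t+t')F(s-s',t-t')\big|_{s'=t'=0}.
\]

\begin{theo}\label{T1}
The function $F_\omega(s,t)$ is smooth in $(s,t)$ and extends to an entire function of $\omega$. For every $\omega\in\R$,
\begin{equation}\label{H}
\big(6D_t+D_s^3-3uD_s^2+3u^2D_s\big)F_{\omega+1}\cdot F_\omega=0,\qquad u=\omega+\tfrac12 .
\end{equation}
Equivalently, $\psi:=\e^{tu^3/6-su}F_{\omega+1}/F_\omega$ solves the linear equation
\begin{equation}\label{Lax}
6\psi_t+\psi_{sss}+6\big(\partial_s^2\ln F_\omega\big)\psi_s=0 .
\end{equation}
\end{theo}

Like the KP equation, \eqref{H} is a closed equation for a scalar function of three variables. It holds on both sides of the binding transition and at the transition itself. Equation \eqref{Lax} is the first linear problem of the BKP hierarchy \cite{DJKM}, so raising $\omega$ by one is a B\"acklund transformation.

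\begin{rem}
Equation \eqref{H} can be tested without \eqref{IMS}. The mean of $\cZ_\omega(0,t)$ is the Robin heat kernel $P_\omega(t)=\sqrt{2/(\pi t)}-\omega\,\e^{\omega^2t/2}\operatorname{erfc}(\omega\sqrt{t/2})$. To first order in $\e^{-s}$, \eqref{H} reads
\[
2\partial_t(P_{\omega+1}-P_\omega)=(\omega+1)^2P_{\omega+1}-\omega^2P_\omega .
\]
This is true because $2\partial_tP_\omega-\omega^2P_\omega$ does not depend on $\omega$.
\end{rem}

\subsection{An integro-differential boundary value problem}
Our second result describes $F_\omega$ at fixed $\omega$ and fixed $t$. The symmetric bilinear form of \cite{ACQ,BCT} gets replaced by a symplectic one.

\begin{definition}\label{def}
For two-component functions $y=(y_1,y_2)$ and $\tilde y=(\tilde y_1,\tilde y_2)$ of $r\in\R$, set
\[
\langle y,\tilde y\rangle:=\int_\R\big(y_1(r)\tilde y_2(r)-y_2(r)\tilde y_1(r)\big)\d\sigma(r).
\]
Let $\mathcal C_d$ be the space of $C^1$ maps $\R^2\ni(s,r)\mapsto y(s|r)\in\mathbb C^2$ for which $\e^{d(s+r)}(|y|+|y_s|+|y_r|)$ is bounded on $[s_0,\infty)\times\R$ for every $s_0\in\R$. We write $y(s)$ for $y(s|\cdot)$.
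\end{definition}

The role of the Airy function is played by the real-valued pair
\begin{equation}\label{Y}
Y(x):=\int_\ell g(z)\,\e^{tz^3/6-xz}\Big(\frac{\sin\pi z}{\pi},\ \cos\pi z\Big)\d\nu(z),\qquad x\in\R .
\end{equation}

\begin{theo}\label{T2}
Let $\omega>-\frac12$, $t>0$ and $0<d<\min\{\frac12,u\}$. The boundary value problem
\begin{equation}\label{BVP}
(\partial_s-\partial_r)y(s|r)=2\int_s^\infty\big\langle y(s),y_s(s')\big\rangle\,y(s'|r)\,\d s',\qquad
\lim_{s\to+\infty}y(s|x-s)=Y(x)\ \ \text{for all }x\in\R,
\end{equation}
has exactly one solution $y\in\mathcal C_d$. This solution is real-valued, and
\begin{equation}\label{TW}
F_\omega(s,t)=\exp\left[\int_s^\infty(s'-s)\big\langle y(s'),y_s(s')\big\rangle\,\d s'\right].
\end{equation}
Moreover, $y$ is smooth in $(s,t)$ and evolves according to
\begin{equation}\label{flow}
6y_t+y_{sss}+6\langle y,y_s\rangle\,y_s=0,
\end{equation}
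and it encodes the next boundary parameter through
\begin{equation}\label{next}
\lim_{r\to+\infty}\e^{u(s+r)}y(s|r)=\e^{tu^3/6}\,\frac{F_{\omega+1}(s,t)}{F_\omega(s,t)}\Big(\frac{\sin\pi u}{\pi},\ \cos\pi u\Big).
\end{equation}
\end{theo}

\begin{rem}
Equation \eqref{flow} is the half-space analogue of the integro-differential mKdV equation of \cite{BCT}. With a point mass in place of $\sigma$ it is a constrained BKP flow, cf.\ \cite{LW}. In contrast to the equation of \cite{ACQ}, problem \eqref{BVP} is nonlocal in $s$, and $\omega,t$ enter it only through $Y$. We claim uniqueness for \eqref{BVP}, but not for \eqref{H} or \eqref{flow} as Cauchy problems.
\end{rem}

\subsection{The half-space log-gamma polymer}
Theorem \ref{T1} has a fully discrete companion. Let $N\geq2$ and let $\alpha=(\alpha_0,\dots,\alpha_N)\in\R^{N+1}$ satisfy $\alpha_i+\alpha_j>0$ for $i\neq j$. Take independent weights $W_{ij}$, $1\leq j\leq i\leq N$, such that $1/W_{ij}$ is Gamma distributed with shape $\alpha_i+\alpha_j$ if $j<i$, and with shape $\alpha_0+\alpha_i$ if $j=i$. Let $Z_N$ be the sum, over the up-right paths from $(1,1)$ to $(N,N)$ inside $\{j\leq i\}$, of the product of the weights along the path, see \cite{OSZ}. Put
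\[
G=G(s;\alpha):=\E\exp(-\e^{-s}Z_N),\qquad \ep_{ij}:=\ep(\alpha_i,\alpha_j).
\]
A subscript $i$ on $G$ indicates that $\alpha_i$ is replaced by $\alpha_i+1$.

\begin{theo}\label{T3}
For all $s\in\R$ and all distinct $i,j,k\in\{0,\dots,N\}$,
\begin{equation}\label{Miwa}
\ep_{ij}\ep_{ik}\ep_{jk}\,G\,G_{ijk}=\ep_{ij}\,G_{ij}G_k-\ep_{ik}\,G_{ik}G_j+\ep_{jk}\,G_{jk}G_i .
\end{equation}
\end{theo}

This is Miwa's discrete BKP equation \cite{Miwa}, with coefficients that vary along the lattice.

\subsection{Related work}
Pfaffian formul\ae\ for \eqref{F} were first obtained by the replica method in \cite{GL,BBC,KL}, where Schur's Pfaffian already appears. The case $\omega=-\frac12$ was treated rigorously in \cite{BBCW}, through a multiplicative statistic of the GOE Airy process. Theorem \ref{T1} links that statistic to the boundary parameters $\frac12$ and $-\frac32$.

For finite temperature \emph{determinants} the integrable structure is well developed. Besides \cite{ACQ,QR,BCT}, see \cite{CCR} for the KdV equation, \cite{Kra} for weighted Hankel compositions, \cite{BCJT} for the O'Connell-Yor polymer, and \cite{Rod} for Hirota-Miwa equations in the KPZ class.

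On the side of soliton theory, Pfaffian solutions of the BKP hierarchy and their shifts go back to \cite{DJKM,Miwa,Hir}. Our Propositions \ref{shift} and \ref{laxprop} are analytic versions of identities from that theory, and the resolvent computation is in the style of direct linearization \cite{FN}. What is new is that \eqref{F} is such a solution with the physical time as its third flow, that the boundary parameter is one of its discrete times, and the characterization in Theorem \ref{T2}.

\subsection{Methodology and outline}
We rely on two ideas from Bothner, Cafasso and Tarricone \cite{BCT}. The first is to move the kernel to Fourier variables. There the half-line $(s,\infty)$ becomes a Cauchy type kernel and the special function becomes a multiplier, so that no differential equation for it is needed. This matters here, as our multiplier is a ratio of Gamma functions. The second is to write the Fermi factor as an average against $\d\sigma$, which makes the kernel integrable with coefficients in $L^2(\d\sigma)$. In \cite{BCT} this structure is encoded in an operator-valued Riemann-Hilbert problem. We work directly with the resolvent, and we use its antisymmetry to close the equations.

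Section \ref{s2} collects facts on Pfaffian series, and Section \ref{s3} carries out the passage to Fourier variables. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. Formula \eqref{IMS} only covers $\omega>-\frac12$. We reach all real $\omega$ by a Cameron-Martin argument, which is given in Appendix \ref{app}.

\section{Basic properties of Pfaffian series}\label{s2}

In this section $(X,\nu)$ is the line $\ell$, possibly together with finitely many atoms of mass one. For $\phi,\chi\in L^2(X)$ we write $\phi\cdot\chi:=\int\phi\chi\,\d\nu$, and transposes refer to this bilinear pairing. The operator $\phi\otimes\chi$ has kernel $\phi(z)\chi(w)$, and $\phi\wedge\chi:=\phi\otimes\chi-\chi\otimes\phi$. For antisymmetric Hilbert-Schmidt kernels $P,Q$, define
\begin{equation}\label{tau}
\tau(P,Q):=\sum_{n=0}^\infty\frac1{(2n)!}\int_{X^{2n}}\Pf\big[P(z_i,z_j)\big]\Pf\big[Q(z_i,z_j)\big]\prod_{i=1}^{2n}\d\nu(z_i).
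\end{equation}

\begin{lem}\label{square}
The series \eqref{tau} is an entire function of $(P,Q)$ in the Hilbert-Schmidt norm $\|\cdot\|_2$, and $\tau(P,Q)^2=\det(I-PQ)$.
\end{lem}
\begin{proof}
For finite matrices, the minor summation formula \cite{IW} identifies $\tau(P,Q)$, up to sign, with the Pfaffian of $\left[\begin{smallmatrix}P&I\\-I&-Q\end{smallmatrix}\right]$. The determinant of this matrix is $\det(I-PQ)$. The identity follows for step kernels, since both Pfaffians in \eqref{tau} vanish when two points share a cell.

Now take $Q=x\overline P$. The singular values of $P$ come in equal pairs $\mu_k,\mu_k$, so $\tau(P,x\overline P)=\prod_k(1+x\mu_k^2)$. Comparing coefficients,
\[
\frac1{(2n)!}\int_{X^{2n}}\big|\Pf[P(z_i,z_j)]\big|^2\prod_i\d\nu(z_i)\leq\frac{(\|P\|_2^2/2)^n}{n!}.
\]
By Cauchy-Schwarz, the $n$-th term of \eqref{tau} is therefore at most $(\|P\|_2\|Q\|_2/2)^n/n!$. Each term is a continuous polynomial in $(P,Q)$ and step kernels are dense, so both claims follow.
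\end{proof}

If $\tau(P,Q)\neq0$, then $I-PQ$ and $I-QP$ are invertible, and we can introduce
\begin{equation}\label{MN}
\bM:=(I-PQ)^{-1}P=P(I-QP)^{-1},\qquad \bN:=(I-QP)^{-1}Q=Q+Q\bM Q,\qquad m(\phi,\chi):=\phi\cdot\bM\chi .
\end{equation}
The operators $\bM,\bN$ and the form $m$ are antisymmetric.

\begin{lem}\label{vary}
Let $P$ be fixed, let $Q$ depend differentiably on a parameter, and assume $\tau(P,Q)\ne0$. Then $\partial\bM=\bM(\partial Q)\bM$. If $\partial Q=\phi\wedge\chi$, then also
\[
\partial\ln\tau=m(\phi,\chi),\qquad \partial\bN=(I-QP)^{-1}\phi\wedge(I-QP)^{-1}\chi .
\]
\end{lem}
\begin{proof}
Differentiating \eqref{MN} gives the formula for $\partial\bM$, as well as $\partial\bN=(I-QP)^{-1}(\partial Q)(I-PQ)^{-1}$. The last factor is the transpose of the first, whence the formula for $\partial\bN$. Finally, by Lemma \ref{square}, $2\,\partial\ln\tau=-\tr(\bM\,\partial Q)=m(\phi,\chi)-m(\chi,\phi)$.
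\end{proof}

\section{The Pfaffian in Fourier variables}\label{s3}

Call $\gamma$ \emph{admissible} if $(1+|z|)^3\e^{\pi|\Im z|}\gamma(z)$ belongs to $L^2(\ell)$. The function in \eqref{IMS} is admissible, and remains so after multiplication by any polynomial. Indeed, $\e^{\pi|\Im z|}g(z)$ grows at most polynomially by Stirling's formula, and $\e^{tz^3/6}$ has Gaussian decay on $\ell$. For admissible $\gamma$ put
\[
\kappa(z):=\frac{\e^{-\pi|\Im z|}}{(1+|z|)^2},\qquad e(z):=\frac{\gamma(z)\e^{-sz}}{\kappa(z)},\qquad e_j(z):=z^je(z),
\]
and define antisymmetric kernels on $\ell\times\ell$ by
\begin{equation}\label{SE}
\bS(z,w):=\kappa(z)\kappa(w)S(z,w),\qquad \bE(z,w):=e(z)e(w)\ep(z,w).
\end{equation}
Both are Hilbert-Schmidt, because on $\ell\times\ell$
\begin{equation}\label{bounds}
|S(z,w)|\leq\frac{\e^{\pi|\Im z|+\pi|\Im w|}}{\sin2\pi d},\qquad |\ep(z,w)|\leq\frac{(1+|z|)(1+|w|)}{2d}.
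\end{equation}
Note that $\bS$ depends on neither $s$ nor $\gamma$.

\begin{prop}\label{fourier}
For admissible $\gamma$ we have $\Pf(J-L)_{L^2(s,\infty)}=\tau(\bS,\bE)$.
\end{prop}
\begin{proof}
With $v_z(x):=\e^{-zx}(1,z)^\top$, definition \eqref{K} reads
\[
L(x,x')=\int_\ell\int_\ell\gamma(z)\gamma(w)S(z,w)\,v_z(x)v_w(x')^\top\d\nu(z)\d\nu(w).
\]
Let $V_z\in\mathbb C^{2n}$ be the column obtained by stacking $v_z(x_1),\dots,v_z(x_n)$. Expanding the Pfaffian multilinearly,
\[
\Pf[L(x_i,x_j)]=\frac1{(2n)!}\int_{\ell^{2n}}\Pf[S(z_i,z_j)]\det[V_{z_1},\dots,V_{z_{2n}}]\prod_i\gamma(z_i)\d\nu(z_i).
\]
By de Bruijn's formula \cite{dB},
\[
\frac1{n!}\int_{(s,\infty)^n}\det[V_{z_1},\dots,V_{z_{2n}}]\,\d x=\Pf\Big[\int_s^\infty(z_j-z_i)\e^{-(z_i+z_j)x}\d x\Big]=(-1)^n\Pf[\ep(z_i,z_j)]\prod_i\e^{-sz_i}.
\]
All integrals converge absolutely by \eqref{bounds} and admissibility. Hence \eqref{Pf} and \eqref{tau} agree term by term, the factors $\kappa$ cancelling.
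\end{proof}

Next we exhibit the integrable structure of the two kernels. Let $\Lambda$ denote multiplication by $z$, and for $\phi\in L^2(\ell)$ set
\[
(\cT\phi)(r):=\int_\ell\kappa(z)\phi(z)\,\e^{-zr}\Big(\frac{\sin\pi z}{\pi},\ \cos\pi z\Big)\d\nu(z),\qquad r\in\R .
\]
By Cauchy-Schwarz,
\begin{equation}\label{Tb}
|(\cT\phi)(r)|+|\partial_r(\cT\phi)(r)|\leq C\e^{-dr}\|\phi\|,
\end{equation}
and $\cT\Lambda\phi=-\partial_r\cT\phi$ whenever $\Lambda\phi\in L^2(\ell)$.

\begin{lem}\label{integrable}
We have $\Lambda\bE+\bE\Lambda=e_1\wedge e_0$. The kernel $\bX:=\Lambda\bS+\bS\Lambda$ is antisymmetric and Hilbert-Schmidt, and
\begin{equation}\label{X}
\phi\cdot\bX\chi=\langle\cT\phi,\cT\chi\rangle,\qquad\phi,\chi\in L^2(\ell).
\end{equation}
\end{lem}
\begin{proof}
The first claim is $(z+w)\ep(z,w)=z-w$, and the second follows from \eqref{bounds}. Since $\int_\R\e^{-\zeta r}\d\sigma(r)=\pi\zeta/\sin\pi\zeta$ for $|\Re\zeta|<1$, and $\Re(z+w)=2d<1$,
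\[
(z+w)S(z,w)=\int_\R\e^{-(z+w)r}\,\frac{\sin\pi z\cos\pi w-\cos\pi z\sin\pi w}{\pi}\,\d\sigma(r).
\]
Fubini's theorem now gives \eqref{X}.
\end{proof}

From here on we abbreviate $\tau:=\tau(\bS,\bE)$, assume $\tau\neq0$, and use \eqref{MN} with $P=\bS$, $Q=\bE$. In our applications $\tau$ is a Laplace transform, hence positive. For $\Re\zeta>0$ put
\[
h_\zeta(w):=\ep(\zeta,w)e(w).
\]
We also allow $\zeta=\infty$, with $\ep(\infty,w)=-\ep(w,\infty)=1$, so that $h_\infty=e_0$. Let $\tau[\zeta_1,\dots,\zeta_k]$ denote the value of $\tau$ when $\gamma(z)$ is replaced by the admissible function $\gamma(z)\prod_a\ep(\zeta_a,z)$.

\begin{prop}\label{shift}
Let $k$ be even and let $\zeta_1,\dots,\zeta_k\in\{\Re\zeta>0\}\cup\{\infty\}$ be distinct. Then
\begin{equation}\label{wick}
\frac{\tau[\zeta_1,\dots,\zeta_k]}{\tau}\prod_{a<b}\ep(\zeta_a,\zeta_b)=\Pf\big[\ep(\zeta_a,\zeta_b)-m(h_{\zeta_a},h_{\zeta_b})\big]_{a,b=1}^k .
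\end{equation}
In particular, $\tau[\zeta]/\tau=1+m(h_\zeta,e_0)$.
\end{prop}
\begin{proof}
Adjoin $\zeta_1,\dots,\zeta_k$ to $\ell$ as atoms. Extend $\bS$ by zero, and extend $\bE$ to $\tilde\bE$ by \eqref{SE}, with $e:=1$ on the atoms. Let $\Theta$ be an arbitrary antisymmetric matrix supported on the atoms. We compute $\tau(\bS+\Theta,\tilde\bE)$ in two ways.

First, the Pfaffian of $\bS+\Theta$ factorizes into its part on the atoms and its part on $\ell$. For the Pfaffian of $\tilde\bE$ we use Schur's identity $\Pf[\ep(z_i,z_j)]=\prod_{i<j}\ep(z_i,z_j)$, which persists when one point tends to $\infty$. This gives
\[
\tau(\bS+\Theta,\tilde\bE)=\sum_{A}\Pf(\Theta_A)\,\tau\big[(\zeta_a)_{a\in A}\big]\prod_{a<b\ \text{in}\ A}\ep(\zeta_a,\zeta_b),
\]
where $A$ runs over the even subsets of $\{1,\dots,k\}$.

Second, $\det(I-(\bS+\Theta)\tilde\bE)=\det(I-\bS\bE)\det(I-\Theta\tilde\bN)$. Here $\tilde\bN$ is the restriction of $\tilde\bE+\tilde\bE\bM\tilde\bE$ to the atoms, which is the matrix on the right of \eqref{wick}. We take square roots by Lemma \ref{square}, both sides being polynomials in $\Theta$, and fix the sign at $\Theta=0$:
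\[
\tau(\bS+\Theta,\tilde\bE)=\tau\sum_A\Pf(\Theta_A)\Pf(\tilde\bN_A).
\]
Comparing the parts of degree $k/2$ in $\Theta$ proves \eqref{wick}. The last claim is the case $(\zeta_1,\zeta_2)=(\infty,\zeta)$.
\end{proof}

\section{The bilinear equation -- proof of Theorem \ref{T1}}\label{s4}

In this section and the next, $u>0$, $0<d<\min\{\frac12,u\}$ and $\gamma(z)=g(z)\e^{tz^3/6}$. Thus $\tau=F_\omega>0$, and $e_j$ and $\bE$ are smooth in $(s,t)$ in their respective norms. Put
\begin{equation}\label{psi}
\theta(\zeta):=\e^{t\zeta^3/6-s\zeta},\qquad m_{jk}:=m(e_j,e_k)=-m_{kj},\qquad \psi_j(\zeta):=\theta(\zeta)\big(\zeta^j+m(h_\zeta,e_j)\big),
\end{equation}
and abbreviate $a:=m_{01}$, $b:=m_{02}$, $c:=m_{03}$. Primes on these quantities denote $s$-derivatives.

\begin{prop}\label{laxprop}
We have
\begin{equation}\label{first}
\partial_s\ln F_\omega=a,\qquad a'=-b-a^2,\qquad \psi_1=-\psi_0'-a\psi_0 .
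\end{equation}
For every $\zeta$ with $\Re\zeta>0$, the function $\psi=\psi_0(\zeta)$ solves \eqref{Lax}.
\end{prop}
\begin{proof}
Clearly $\partial_se_j=-e_{j+1}$ and $6\partial_te_j=e_{j+3}$. Since $(z+w)\ep(z,w)=z-w$ and $(z^3+w^3)\ep(z,w)=z^3-2z^2w+2zw^2-w^3$,
\begin{equation}\label{dE}
\partial_s\bE=e_0\wedge e_1,\qquad 6\partial_t\bE=e_3\otimes e_0-2e_2\otimes e_1+2e_1\otimes e_2-e_0\otimes e_3 .
\end{equation}
The same two identities, with $\zeta$ in place of $z$, give
\begin{equation}\label{dh}
\partial_s(\theta h_\zeta)=\theta\,(e_1-\zeta e_0),\qquad 6\partial_t(\theta h_\zeta)=\theta\,(\zeta^3e_0-2\zeta^2e_1+2\zeta e_2-e_3),
\end{equation}
where $\theta=\theta(\zeta)$. Lemma \ref{vary} now yields $\partial_s\ln F_\omega=a$ and
\[
m_{jk}'=-m_{j+1,k}-m_{j,k+1}+m_{j0}m_{1k}-m_{j1}m_{0k}.
\]
In particular $a'=-b-a^2$ and $b'=-m_{12}-c-ab$.

Next we differentiate $\psi_j$, using \eqref{dE}, \eqref{dh} and $\partial\bM=\bM(\partial\bE)\bM$. The terms from \eqref{dh} combine with those from $\partial\bM$ into multiples of the $\psi_k$, and we obtain
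\begin{equation}\label{dpsi}
\psi_j'=-\psi_{j+1}+m_{1j}\psi_0-m_{0j}\psi_1,\qquad 6\partial_t\psi_0=\psi_3+2a\psi_2-2b\psi_1+c\psi_0 .
\end{equation}
For $j=0,1,2$ in turn, the first equation expresses $\psi_1,\psi_2,\psi_3$ through $\psi=\psi_0$:
\begin{align*}
\psi_1&=-\psi'-a\psi,\\
\psi_2&=-\psi_1'-a\psi_1=\psi''+2a\psi'-b\psi,\\
\psi_3&=-\psi_2'+m_{12}\psi-b\psi_1=-\psi'''-2a\psi''+2(b-a')\psi'-c\psi .
\end{align*}
Substituting into the second equation of \eqref{dpsi}, the terms in $\psi''$ and $\psi$ cancel, and
\[
6\psi_t=-\psi'''+(4b+4a^2-2a')\psi'=-\psi'''-6a'\psi'.
\]
This is \eqref{Lax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u>0$. By the recurrence of the Gamma function, replacing $u$ by $u+1$ multiplies $g(z)$ by $(u-z)/(u+z)=\ep(u,z)$. Formula \eqref{IMS} holds for $\omega$ and $\omega+1$ on the same line $\ell$. Hence, by Propositions \ref{fourier} and \ref{shift},
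\begin{equation}\label{ratio}
F_{\omega+1}=\tau[u],\qquad \psi_0(u)=\theta(u)\,\frac{F_{\omega+1}}{F_\omega}.
\end{equation}
So \eqref{Lax} follows from Proposition \ref{laxprop}. For any smooth $\psi$ and $F>0$ one has
\[
F^2\big(6\psi_t+\psi_{sss}+6(\ln F)_{ss}\psi_s\big)=(6D_t+D_s^3)\,(\psi F)\cdot F .
\]
Moving $\theta(u)$ out of $\psi F_\omega=\theta(u)F_{\omega+1}$ turns $6D_t+D_s^3$ into $6D_t+u^3+(D_s-u)^3$, which is the operator in \eqref{H}. Thus \eqref{H} and \eqref{Lax} are equivalent, and both hold for $\omega>-\frac12$.

By Proposition \ref{entire} below, $F_\omega$ is smooth in $(s,t)$, and it is entire in $\omega$ together with all its derivatives. The left side of \eqref{H} is therefore entire in $\omega$. It vanishes on a half-line, hence identically.
\end{proof}

\section{The integro-differential system -- proof of Theorem \ref{T2}}\label{s5}

Introduce the vectors
\[
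\Psi_j:=(I-\bE\bS)^{-1}e_j,\qquad \chi_j:=\bS\Psi_j=\bM e_j,\qquad\text{so that}\qquad\Psi_j=e_j+\bE\chi_j .
\]
Comparison with \eqref{psi} shows that
\begin{equation}\label{Psi}
\kappa(z)\Psi_j(z)=g(z)\psi_j(z),\qquad z\in\ell .
\end{equation}
By \eqref{bounds}, both $\Lambda\Psi_j$ and $\Lambda\chi_j$ lie in $L^2(\ell)$. We write $\Psi:=\Psi_0$, so that $\Psi_1=-\Psi_s-a\Psi$ by \eqref{first}.

As $s\to+\infty$ we have $\|e_j\|=\mathcal O(\e^{-ds})$ and $\|\bE\|_2=\mathcal O(\e^{-2ds})$. The resolvent $(I-\bE\bS)^{-1}$ is continuous in $s$ and tends to $I$. Therefore, on every half-line $s\geq s_0$,
\begin{equation}\label{decay}
\|\Psi\|+\|\Psi_s\|\leq C\e^{-ds},\qquad\|\Psi-e_0\|\leq C\e^{-3ds},\qquad\|\bN\|+|a|+|a'|+|\ln F_\omega|\leq C\e^{-2ds}.
\end{equation}

\begin{prop}\label{exist}
The function $y(s|r):=(\cT\Psi)(r)$ belongs to $\mathcal C_d$, solves \eqref{BVP}, and satisfies $\langle y,y_s\rangle=\partial_s^2\ln F_\omega$.
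\end{prop}
\begin{proof}
By \eqref{Tb} and \eqref{decay} we have $y\in\mathcal C_d$. Since $(\cT e_0)(r)=Y(s+r)$, the same estimates give $y(s|x-s)-Y(x)=\mathcal O(\e^{-dx-2ds})$. This is the boundary condition.

To find the equation, we use $\bS\Lambda=\bX-\Lambda\bS$ and Lemma \ref{integrable}:
\[
(I-\bE\bS)\Lambda\Psi=e_1+(\Lambda\bE+\bE\Lambda)\chi_0-\bE\bX\Psi=e_1+ae_0-\bE\bX\Psi .
\]
Applying the resolvent and using $\Psi_1+a\Psi=-\Psi_s$, we get
\begin{equation}\label{pre}
(\partial_s+\Lambda)\Psi=-\bN\bX\Psi .
\end{equation}
By Lemma \ref{vary} and \eqref{dE}, $\partial_s\bN=\Psi_0\wedge\Psi_1=\Psi_s\wedge\Psi$. We integrate from $s$ to $+\infty$ using \eqref{decay}, and then integrate by parts:
\[
\bN=\int_s^\infty(\Psi\wedge\Psi_s)(s')\,\d s'=\Psi\otimes\Psi+2\int_s^\infty\Psi(s')\otimes\Psi_s(s')\,\d s' .
\]
Insert this into \eqref{pre}. Since $\bX$ is antisymmetric, the first summand drops out, and
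\[
(\partial_s+\Lambda)\Psi(s)=2\int_s^\infty\big(\Psi(s)\cdot\bX\Psi_s(s')\big)\Psi(s')\,\d s' .
\]
Applying $\cT$ and using \eqref{X} gives the equation in \eqref{BVP}.

Finally, by the antisymmetry of $\bS$ and $\bE$ and by Lemma \ref{integrable},
\[
\Psi_0\cdot\bX\Psi_1=(\Lambda\Psi_0)\cdot\chi_1-\chi_0\cdot\Lambda\Psi_1=m_{11}-m_{20}-\chi_0\cdot(\Lambda\bE+\bE\Lambda)\chi_1=b+a^2=-a'.
\]
The left side equals $-\Psi\cdot\bX\Psi_s=-\langle y,y_s\rangle$, and $a'=\partial_s^2\ln F_\omega$.
\end{proof}

\begin{lem}\label{unique}
Problem \eqref{BVP} has at most one solution in $\mathcal C_d$.
\end{lem}
\begin{proof}
Fix $s_0$ and let $s\geq s_0$. Denote the right side of the equation by $\mathcal N[y]$. Since $\int\e^{-2dr}\d\sigma(r)<\infty$, any $y\in\mathcal C_d$ satisfies $|\langle y(s),y_s(s')\rangle|\leq C\e^{-d(s+s')}$. Hence $|\mathcal N[y]|+|\partial_r\mathcal N[y]|\leq C\e^{-d(s+r)-2ds}$. Integrating along the lines $s+r=\text{const}$, every solution obeys
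\begin{equation}\label{volt}
y(s|r)=Y(s+r)-\int_s^\infty\mathcal N[y](\rho\,|\,s+r-\rho)\,\d\rho ,
\end{equation}
and this identity may be differentiated in $r$ under the integral sign.

Let $y,\tilde y$ be two solutions, and put $\delta:=y-\tilde y$ and $\Delta:=\mathcal N[y]-\mathcal N[\tilde y]$. Define the bounded nonincreasing functions
\[
n_0(s):=\sup_{s'\geq s,\ r}\e^{d(s'+r)}|\delta(s'|r)|,\qquad n(s):=\sup_{s'\geq s,\ r}\e^{d(s'+r)}\big(|\delta|+|\delta_s|+|\delta_r|\big)(s'|r),
\]
and set $B(s):=\int_s^\infty\e^{-ds'}n(s')\d s'$. The map $\mathcal N$ is trilinear, and the only factor evaluated at $s$ is undifferentiated. Therefore
\begin{equation}\label{Delta}
\e^{d(s+r)}\big(|\Delta|+|\Delta_r|\big)\leq C\Big(\e^{-2ds}n_0(s)+\int_s^\infty\e^{-2ds'}n(s')\,\d s'\Big).
\end{equation}
Inserting \eqref{Delta} into \eqref{volt} and its $r$-derivative gives $\e^{d(s+r)}(|\delta|+|\delta_r|)\leq CB(s)$, so $n_0\leq CB$. Using \eqref{Delta} again, the relation $\delta_s=\delta_r+\Delta$ then gives $n\leq CB$. Thus $-B'\leq C\e^{-ds}B$ almost everywhere, and $B(+\infty)=0$. By Gronwall's inequality $B=0$ on $[s_0,\infty)$. As $s_0$ is arbitrary, $y=\tilde y$.
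\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Existence and uniqueness are Proposition \ref{exist} and Lemma \ref{unique}. Since $Y$ is real, $\overline y$ is also a solution, so $y$ is real. Integrating $\langle y,y_s\rangle=\partial_s^2\ln F_\omega$ twice, with the decay \eqref{decay}, gives \eqref{TW}.

By \eqref{Psi} and Proposition \ref{laxprop}, the smooth $L^2(\ell)$-valued function $\Psi$ solves \eqref{Lax}. Applying $\cT$ yields \eqref{flow}.

Also by \eqref{Psi},
\[
y(s|r)=\int_\ell g(z)\psi_0(z)\,\e^{-zr}\Big(\frac{\sin\pi z}\pi,\ \cos\pi z\Big)\d\nu(z).
\]
By \eqref{psi}, $\psi_0(z)$ is analytic for $\Re z>0$ and has Gaussian decay in the strip $d\leq\Re z\leq u+\frac12$. In this strip $g$ has the single pole $z=u$, with residue $-1$. Moving the contour to $\Re z=u+\frac12$,
\[
y(s|r)=\e^{-ur}\psi_0(u)\Big(\frac{\sin\pi u}\pi,\ \cos\pi u\Big)+\mathcal O\big(\e^{-(u+\frac12)r}\big),\qquad r\to+\infty .
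\]
Together with \eqref{ratio}, this proves \eqref{next}.
\end{proof}

\section{The discrete BKP equation -- proof of Theorem \ref{T3}}\label{s6}

We start from \cite[Theorem 5.10]{IMS}, which states that
\begin{equation}\label{LG}
G(s;\alpha)=\Pf(J-L)_{L^2(s,\infty)}\qquad\text{with}\quad\gamma(z)=\Gamma(2z)\prod_{i=0}^N\frac{\Gamma(\alpha_i-z)}{\Gamma(\alpha_i+z)} .
\end{equation}
We only use \eqref{LG} for $d=\frac14$, all $\alpha_i>\frac12$, and $N$ large.

\begin{proof}[Proof of Theorem \ref{T3}]
Assume first that we are in this range and that the $\alpha_i$ are distinct. By Stirling's formula, $\e^{\pi|\Im z|}\gamma(z)=\mathcal O(|z|^{-(N+1)/2})$ on $\ell$, so $\gamma$ is admissible. Raising $\alpha_i$ by one multiplies $\gamma(z)$ by $\ep(\alpha_i,z)$. By Proposition \ref{fourier},
\[
G=\tau,\qquad G_i=\tau[\alpha_i],\qquad G_{ij}=\tau[\alpha_i,\alpha_j],\qquad G_{ijk}=\tau[\alpha_i,\alpha_j,\alpha_k].
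\]
Apply \eqref{wick} to the four points $(\infty,\alpha_i,\alpha_j,\alpha_k)$. By the two-point case of \eqref{wick}, the first row of the matrix has the entries $G_i/G$, $G_j/G$, $G_k/G$ above the diagonal. The remaining entries above the diagonal are $\ep_{ij}G_{ij}/G$, $\ep_{ik}G_{ik}/G$ and $\ep_{jk}G_{jk}/G$. Expanding the $4\times4$ Pfaffian gives \eqref{Miwa}.

Now we remove the restrictions. The function $G$ is the integral of a bounded function against the joint density of the weights. It is therefore holomorphic in $\alpha$ on the convex domain $\{\Re(\alpha_i+\alpha_j)>0\text{ for all }i\neq j\}$. So for large $N$, \eqref{Miwa} holds for all permitted $\alpha$.

It remains to descend in $N$. Every path uses at least two weights of the row $i=N$, and it uses exactly two precisely when it passes through $(N-1,N-1)$. As $\alpha_N\to\infty$ we have $\alpha_NW_{Nj}\to1$ in probability, so $\alpha_N^2Z_N\to Z_{N-1}$ in probability. Hence $G(s-2\ln\alpha_N;\alpha)$ converges to the corresponding function for $N-1$. Thus \eqref{Miwa} for $N\geq3$, with $i,j,k<N$, implies \eqref{Miwa} for $N-1$.
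\end{proof}

\appendix
\section{Dependence on the boundary parameter}\label{app}

We use an identity of Parekh \cite[Theorem 1.1]{P2}. Let $\beta$ be a standard Brownian motion independent of the noise. Let $\cZ^D$ solve the stochastic heat equation on $x\geq0$ with Dirichlet boundary condition and initial datum $\e^{\beta(x)-ux}$. Then, for every $\omega\in\R$ and $t>0$,
\begin{equation}\label{parekh}
\cZ_\omega(0,t)\overset{\text{law}}{=}\lim_{x\downarrow0}x^{-1}\cZ^D(x,t).
\end{equation}

\begin{prop}\label{entire}
The function $F_\omega(s,t)$ extends to an entire function of $\omega$. The extension is smooth in $(s,t)$, and all its $(s,t)$-derivatives are entire in $\omega$.
\end{prop}
\begin{proof}
Let $(s,t)$ range over a compact set, and put $\lambda:=\e^{-s+t/24}$. By linearity,
\[
\cZ^D(x,t)=\int_0^\infty\mathcal G(x,t|x')\,\e^{\beta(x')-ux'}\d x' .
\]
Here the Green function $\mathcal G\geq0$ is independent of $\beta$, and its mean is the Dirichlet heat kernel. For $0<x\leq1$ that kernel is at most $Cx\,\e^{-cx'^2}$. Set
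\[
X_k:=x^{-1}\int_0^k\mathcal G(x,t|x')\,\e^{\beta(x')}\d x',\qquad\Phi_k:=\e^{-\lambda X_k},\qquad k=0,1,2,\dots
\]
Since $0\leq\Phi_{k-1}-\Phi_k\leq\min\{1,\lambda(X_k-X_{k-1})\}$, we have
\[
\E(\Phi_k-\Phi_{k-1})^2\leq\lambda\,\E(X_k-X_{k-1})\leq C\e^{-ck^2},
\]
with new constants $C,c>0$ that do not depend on $x$.

For real $u$, the Cameron-Martin formula and the martingale property of its density give
\begin{equation}\label{tele}
\E\exp\big(-\lambda x^{-1}\cZ^D(x,t)\big)=\lim_{k\to\infty}\E\big[\Phi_k\e^{-u\beta(k)-u^2k/2}\big]=1+\sum_{k\geq1}\E\big[(\Phi_k-\Phi_{k-1})\e^{-u\beta(k)-u^2k/2}\big].
\end{equation}
Each term of the sum is entire in $u$. By Cauchy-Schwarz it is at most $C\e^{-ck^2/2+|u|^2k/2}$. So \eqref{tele} is entire in $u$, and it is bounded on discs uniformly in $x,s,t$. By \eqref{parekh} and Vitali's theorem, $F_\omega$ extends to an entire function of $u$ with the same bounds.

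Next consider the disc $|u-1|\leq\frac12$, and take $d=\frac14$. There $\tau(\bS,\bE)$ is holomorphic in $u$ and smooth in $(s,t)$, with derivatives bounded uniformly in $u$, by Lemma \ref{square}. It agrees with $F_\omega$ for real $u$, hence on the whole disc. By Vitali's theorem again, $F_\omega$ is continuous in $(s,t)$ for every $u\in\mathbb C$.

Let $\eta\in C_c^\infty(\R\times(0,\infty))$, and let $\widehat F(u;\xi)$ be the Fourier transform of $\eta F_\omega$ in $(s,t)$. It is entire in $u$. For any $R\geq1$ and $p\geq0$,
\[
|\widehat F(u;\xi)|\leq C_p(1+|\xi|)^{-p}\ \ \text{if }|u-1|\leq\tfrac12,\qquad|\widehat F(u;\xi)|\leq C_R\ \ \text{if }|u-1|\leq2R .
\]
By Hadamard's three circles theorem, $|\widehat F(u;\xi)|\leq C_{p,R}(1+|\xi|)^{-\vartheta p}$ for $|u-1|\leq R$, where $\vartheta=\ln2/\ln(4R)>0$. Since $p$ is arbitrary, Fourier inversion shows that $\eta F_\omega$ is smooth in $(s,t)$, with derivatives holomorphic in $|u-1|<R$. As $R$ and $\eta$ are arbitrary, the proposition follows.
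\end{proof}

\begin{thebibliography}{99}

\bibitem{ACQ} G. Amir, I. Corwin, J. Quastel, \emph{Probability distribution of the free energy of the continuum directed random polymer in $1+1$ dimensions}, Comm. Pure Appl. Math. \textbf{64} (2011), 466--537.

\bibitem{BR} J. Baik, E. M. Rains, \emph{The asymptotics of monotone subsequences of involutions}, Duke Math. J. \textbf{109} (2001), 205--281.

\bibitem{BBCW} G. Barraquand, A. Borodin, I. Corwin, M. Wheeler, \emph{Stochastic six-vertex model in a half-quadrant and half-line open asymmetric simple exclusion process}, Duke Math. J. \textbf{167} (2018), 2457--2529.

\bibitem{BBC} A. Borodin, A. Bufetov, I. Corwin, \emph{Directed random polymers via nested contour integrals}, Ann. Physics \textbf{368} (2016), 191--247.

\bibitem{BCJT} T. Bothner, M. Cafasso, A. Jaconelli, S. Tarricone, \emph{Integro-differential integrable equations for random matrices and directed polymers}, arXiv:2612.07346.

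\bibitem{BCT} T. Bothner, M. Cafasso, S. Tarricone, \emph{Momenta spacing distributions in anharmonic oscillators and the higher order finite temperature Airy kernel}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{58} (2022), 1505--1546.

\bibitem{dB} N. G. de Bruijn, \emph{On some multiple integrals involving determinants}, J. Indian Math. Soc. \textbf{19} (1955), 133--151.

\bibitem{CCR} M. Cafasso, T. Claeys, G. Ruzza, \emph{Airy kernel determinant solutions to the KdV equation and integro-differential Painlev\'e equations}, Comm. Math. Phys. \textbf{386} (2021), 1107--1153.

\bibitem{DJKM} E. Date, M. Jimbo, M. Kashiwara, T. Miwa, \emph{Transformation groups for soliton equations IV. A new hierarchy of soliton equations of KP-type}, Physica D \textbf{4} (1982), 343--365.

\bibitem{FN} W. Fu, F. W. Nijhoff, \emph{Direct linearizing transform for three-dimensional discrete integrable systems: the lattice AKP, BKP and CKP equations}, Proc. R. Soc. A \textbf{473} (2017), 20160915.

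\bibitem{GL} T. Gueudr\'e, P. Le Doussal, \emph{Directed polymer near a hard wall and KPZ equation in the half-space}, Europhys. Lett. \textbf{100} (2012), 26006.

\bibitem{Hir} R. Hirota, \emph{Soliton solutions to the BKP equations I, II}, J. Phys. Soc. Japan \textbf{58} (1989).

\bibitem{IMS} T. Imamura, M. Mucciconi, T. Sasamoto, \emph{Solvable models in the KPZ class: approach through periodic and free boundary Schur measures}, arXiv:2204.08420.

\bibitem{IW} M. Ishikawa, M. Wakayama, \emph{Minor summation formula of Pfaffians}, Linear Multilinear Algebra \textbf{39} (1995), 285--305.

\bibitem{Kra} A. Krajenbrink, \emph{From Painlev\'e to Zakharov-Shabat and beyond: Fredholm determinants and integro-differential hierarchies}, J. Phys. A \textbf{54} (2021), 035001.

\bibitem{KL} A. Krajenbrink, P. Le Doussal, \emph{Replica Bethe Ansatz solution to the Kardar-Parisi-Zhang equation on the half-line}, SciPost Phys. \textbf{8} (2020), 035.

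\bibitem{LW} I. Loris, R. Willox, \emph{Symmetry reductions of the BKP hierarchy}, J. Math. Phys. \textbf{40} (1999), 1420--1431.

\bibitem{Miwa} T. Miwa, \emph{On Hirota's difference equations}, Proc. Japan Acad. Ser. A \textbf{58} (1982), 9--12.

\bibitem{OSZ} N. O'Connell, T. Sepp\"al\"ainen, N. Zygouras, \emph{Geometric RSK correspondence, Whittaker functions and symmetrized random polymers}, Invent. Math. \textbf{197} (2014), 361--416.

\bibitem{P1} S. Parekh, \emph{The KPZ limit of ASEP with boundary}, Comm. Math. Phys. \textbf{365} (2019), 569--649.

\bibitem{P2} S. Parekh, \emph{Positive random walks and an identity for half-space SPDEs}, Electron. J. Probab. \textbf{27} (2022).

\bibitem{QR} J. Quastel, D. Remenik, \emph{KP governs random growth off a 1-dimensional substrate}, Forum Math. Pi \textbf{10} (2022), e10.

\bibitem{Rod} C. A. Rodriguez, \emph{Non-Abelian Hirota-Miwa equations for the KPZ universality class}, arXiv:2608.02772.

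\end{thebibliography}
\end{document}
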